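\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\title{The 1-3 mass eigenstate exchange in vacuum and the complete reparametrization symmetry of neutrino oscillation in matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Many reparametrization symmetries of three-flavor neutrino oscillation have been found, but none of the existing lists is known to be complete. In this paper we determine all of them. We first construct in closed form the 1-3 state exchange in vacuum in the standard parametrization, which was regarded as impractical. It enlarges the 128 symmetries of Denton and Parke to the group $O_h\times Z_2^3$ of order 384. We then prove that nothing else exists: for generic parameters, a transformation that preserves the $\nu_\mu\to\nu_e$ probability at a single baseline, a single nonzero density, and in an arbitrarily narrow energy window is one of the 384. The other channels are classified as well. It follows that the helio-perturbation theory has exactly 512 symmetries and the DMP perturbation theory exactly 1024, and that the 1-3 exchange symmetry sought in the latter does not exist.
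}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:introduction}

One and the same system of oscillating neutrinos can be described by many different values of the masses and mixing parameters. The transformations among these values fix the physical ranges of the parameters~\cite{deGouvea:2000,Gluza:2001}, underlie some of the degeneracies met in data analysis~\cite{Coloma:2016}, and provide checks of analytic formulas.

Building on an observation of Parke~\cite{Parke:2018}, Minakata introduced the Symmetry Finder (SF) method to search for such transformations in matter. It gave eight 1-2 exchange symmetries~\cite{Minakata:SF} in the perturbation theory of Denton, Minakata and Parke (DMP)~\cite{DMP}, and sixteen 1-3 exchange symmetries~\cite{Minakata:13} in the helio-perturbation theory~\cite{MP}. The largest list known to us is that of Denton and Parke~\cite{DP}. They combined sign reversals with the 1-2 exchange to obtain $2^7$ symmetries of the vacuum parameters, $2^{14}$ for the exact solution in matter, and up to $2^{13}$ for perturbative schemes, each doubled by CPT.

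These works leave three questions. The first, raised in ref.~\cite{Minakata:13}, is how large the symmetry is. The searches examine transformations of a prescribed form, and they examine the Hamiltonian, which could have less symmetry than a probability. The second is the form of the 1-3 exchange in vacuum, judged in ref.~\cite{Minakata:13} to be out of practical reach with the standard mixing matrix. The third is whether the DMP theory, which describes the atmospheric resonance, has a 1-3 exchange symmetry that has been overlooked~\cite{Minakata:2022a,Minakata:2022b}.

In this paper we answer all three. In section~\ref{sec:vacuum} we solve the SF equation in vacuum without an ansatz and find 384 symmetries, the 1-3 exchange among them. Section~\ref{sec:complete} contains the main result, a proof that the exact probability in matter has no further symmetry, apart from a short list of channel-specific ones. In sections~\ref{sec:matter} and~\ref{sec:hamiltonian} we use it to classify the symmetries of the two perturbation theories.

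It is well known that the mass eigenstates can be permuted at will. This $S_3$ covariance has been used in ref.~\cite{Gluza:2001} and, with rephasing-invariant variables, in refs.~\cite{Kuo:2018,Wang:2026}. The related conversion between different orderings of the three rotations is treated in ref.~\cite{Pestes}. Section~\ref{sec:vacuum} adds the explicit action on the standard parameters and the structure of the resulting group. We know of no earlier proof of completeness.

\section{The three neutrino system in matter and the meaning of symmetry}
\label{sec:system}

The Hamiltonian in the flavor basis is given by
\begin{equation}
2EH=M+a\Pi_e,\qquad M=U\,\mathrm{diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger,\qquad \Pi_e=\mathrm{diag}(1,0,0),
\label{H}
\end{equation}
where $a=2EV$ and $V=\sqrt2G_Fn_e$ is the Wolfenstein potential~\cite{Wolfenstein} for electron density $n_e$. We allow either sign of $V$, so that antineutrinos are included. With $R_{ij}$ the usual real rotations, the standard mixing matrix is
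\begin{equation}
U=R_{23}(\theta_{23})\,D\,R_{13}(\theta_{13})\,D^\dagger R_{12}(\theta_{12}),\qquad D=\mathrm{diag}(1,1,e^{i\delta}).
\end{equation}
We write $p=(m_i^2,\theta_{12},\theta_{13},\theta_{23},\delta)$ and let all four angles run over the full circle, as in ref.~\cite{DP}. A common shift of the $m_i^2$ is unobservable. We remove it by measuring them from their mean, so that $\mathrm{tr}\,M=0$. A prime always denotes a transformed quantity.

We call $p$ \emph{generic} if the $m_i^2$ are distinct and no element of $U$ vanishes. The measured parameters are generic, and we assume throughout that the original $p$ is. Then none of $c_{ij}\equiv\cos\theta_{ij}$ and $s_{ij}\equiv\sin\theta_{ij}$ vanishes. By the number of symmetries we mean the number of parameter sets equivalent to the given one, itself included.

Two notions of equivalence must be distinguished. A \emph{Hamiltonian symmetry} takes $p$ to $p'$ with
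\begin{equation}
M'=FMF^\dagger,\qquad F\ \text{diagonal and unitary}.
\label{Hsym}
\end{equation}
As $F$ commutes with $\Pi_e$, it preserves all the probabilities for any density profile. A \emph{symmetry of a probability} is only required to preserve that probability. If $V$ may also transform, there is a known example which is not of the form~\eqref{Hsym}~\cite{Coloma:2016,DP},
\begin{equation}
\text{CPT:}\qquad m_i^2\to-m_i^2,\qquad \delta\to-\delta,\qquad V\to-V .
\label{CPT}
\end{equation}
It sends $H$ to $-H^*$, and the evolution matrix $S$ to $S^*$.

\section{The 1-3 state exchange symmetry in vacuum}
\label{sec:vacuum}

\subsection{Variables suited to the state exchange}

Since $D$ commutes with $R_{12}$, we have
\begin{equation}
\hat U\equiv UD=WO,\qquad W=R_{23}(\theta_{23})D,\qquad O=R_{13}(\theta_{13})R_{12}(\theta_{12}),
\label{WO}
\end{equation}
and $\hat U$ gives the same $M$ as $U$. The rows of $O$ form the real orthonormal frame
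\begin{equation}
\mathbf n=(c_{13}c_{12},\,c_{13}s_{12},\,s_{13}),\quad
\mathbf e_2=(-s_{12},\,c_{12},\,0),\quad
\mathbf e_3=(-s_{13}c_{12},\,-s_{13}s_{12},\,c_{13}).
\end{equation}
The electron row of $\hat U$ is $\mathbf n$, and the muon row is
\begin{equation}
\mathbf u=c_{23}\,(\mathbf e_2+\zeta\,\mathbf e_3),\qquad \zeta\equiv\tan\theta_{23}\,e^{i\delta}.
\end{equation}
Unitarity fixes the tau row up to a phase.

A generic $p$ is equivalent to the following data: the three masses, the real unit vector $\mathbf n$, the complex unit vector $\mathbf u\perp\mathbf n$ up to a phase, and the three signs
\begin{equation}
\sigma=(\mathrm{sgn}\,c_{13},\ \mathrm{sgn}\,c_{23},\ \mathrm{sgn}\,s_{23}).
\end{equation}
Indeed, $\mathbf n$ and $\mathrm{sgn}\,c_{13}$ determine $\theta_{13}$ and $\theta_{12}$, and hence the frame. Then $\mathbf u$ determines $\zeta$, and $\zeta$ together with the other two signs determines $\theta_{23}$ and $\delta$. This reconstruction works for any such data for which the three rows have no vanishing element.

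\subsection{General solution of the SF equation}
\label{sec:general}

Because the masses are distinct, eq.~\eqref{Hsym} holds if and only if
\begin{equation}
\hat U'=F\hat UG,
\label{SF}
\end{equation}
where $G$ is a permutation matrix times a diagonal phase matrix, and the masses undergo the same permutation. This is the SF equation in vacuum with no restriction on $F$ or $G$.

By moving a common phase from $F$ to $G$ we can set $F_{ee}=1$. The first row of eq.~\eqref{SF} then reads $\mathbf n'=\mathbf nG$. Both vectors are real and have no vanishing element, so the phases in $G$ are $\pm1$. The second row says that $\mathbf u'\propto\mathbf uG$. Nothing constrains $\sigma'$.

Conversely, take any signed permutation matrix $G$ and any $\sigma'$. The permuted masses, $\mathbf nG$, $\mathbf uG$ and $\sigma'$ define a parameter set $p'$. The first two rows of $\hat U'$ agree with those of $\hat UG$ up to phases, hence so does the third, and eq.~\eqref{SF} holds. Different choices give different $p'$, since the masses identify the permutation and $\mathbf n'$ identifies the signs. The 48 signed permutations form the full octahedral group $O_h$, and we have shown the following.

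\medskip\noindent
\textbf{Result 1.} \emph{The group $\mathcal G=O_h\times Z_2^3$, of order 384, acts on the generic parameter sets, with $O_h$ acting on the masses, $\mathbf n$ and $\mathbf u$, and $Z_2^3$ on $\sigma$. The sets related to $p$ by a Hamiltonian symmetry are exactly its 384 distinct images under $\mathcal G$.}

\subsection{Symmetry 13-vacuum}

Let $G$ exchange the first and third components, and let $\sigma'=\sigma$. Then $\mathbf n'=(s_{13},\,c_{13}s_{12},\,c_{13}c_{12})$. With $\rho\equiv\mathrm{sgn}(c_{13})\sqrt{1-c_{13}^2c_{12}^2}$, the new frame is
\begin{equation}
\mathbf e_2'=\frac1\rho\,(-c_{13}s_{12},\ s_{13},\ 0),\qquad
\mathbf e_3'=\frac1\rho\,(-c_{13}c_{12}s_{13},\ -c_{13}^2c_{12}s_{12},\ \rho^2).
\end{equation}
Taking scalar products with $\mathbf e_2G=(0,c_{12},-s_{12})$ and $\mathbf e_3G=(c_{13},-s_{13}s_{12},-s_{13}c_{12})$, we find
\begin{equation}
\rho\,\mathbf e_2G=c_{12}s_{13}\,\mathbf e_2'-s_{12}\,\mathbf e_3',\qquad
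\rho\,\mathbf e_3G=-s_{12}\,\mathbf e_2'-c_{12}s_{13}\,\mathbf e_3'.
\end{equation}
The new $\zeta$ is the ratio of the $\mathbf e_3'$ and $\mathbf e_2'$ components of $(\mathbf e_2+\zeta\mathbf e_3)G$. Thus we obtain
\begin{align}
\text{Symmetry 13-vacuum:}\quad
& m_1^2\leftrightarrow m_3^2,\qquad s_{13}'=c_{13}c_{12},\qquad c_{13}'=\rho,\nonumber\\
& c_{12}'=\frac{s_{13}}{\rho},\qquad s_{12}'=\frac{c_{13}s_{12}}{\rho},\nonumber\\
& \tan\theta_{23}'\,e^{i\delta'}=\zeta_1\equiv\frac{s_{12}+c_{12}s_{13}\,\zeta}{s_{12}\,\zeta-c_{12}s_{13}} .
\label{S13}
\end{align}
The second mass eigenstate is only rephased, so this is a pure 1-3 exchange.

We can make two checks. First, $|\zeta_1|=|U_{\mu1}/U_{\tau1}|$, as it must be when the old $\nu_1$ becomes the third state. Second, the Jarlskog invariant is $J=n_1n_2n_3\,\mathrm{Im}\,\zeta/(1+|\zeta|^2)$, which changes sign under eq.~\eqref{S13}. The product $J\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}$ is therefore invariant, and the Naumov test of ref.~\cite{Minakata:13} is passed.

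The 1-2 exchange acts as $c_{12}\leftrightarrow s_{12}$, $\zeta\to-\zeta$. Composing it with eq.~\eqref{S13} gives all the permutations, which are listed in table~\ref{tab:perm}.

\begin{table}[h]
\centering
\caption{The six permutations at fixed $\sigma$. The new $\theta_{12}$ and $\theta_{13}$ are read from $\mathbf n'$. Here $\zeta_1$ is defined in eq.~\eqref{S13}, and $\zeta_2=(c_{12}-s_{12}s_{13}\zeta)/(c_{12}\zeta+s_{12}s_{13})$.}
\label{tab:perm}
\vspace{2mm}
\begin{tabular}{c|c|c}
\hline
New masses & $\mathbf n'$ & $\tan\theta_{23}'e^{i\delta'}$\\
\hline\hline
$(m_1^2,m_2^2,m_3^2)$ & $(n_1,n_2,n_3)$ & $\zeta$\\
$(m_2^2,m_1^2,m_3^2)$ & $(n_2,n_1,n_3)$ & $-\zeta$\\
\hline
$(m_3^2,m_2^2,m_1^2)$ & $(n_3,n_2,n_1)$ & $\zeta_1$\\
$(m_2^2,m_3^2,m_1^2)$ & $(n_2,n_3,n_1)$ & $-\zeta_1$\\
\hline
$(m_1^2,m_3^2,m_2^2)$ & $(n_1,n_3,n_2)$ & $\zeta_2$\\
$(m_3^2,m_1^2,m_2^2)$ & $(n_3,n_1,n_2)$ & $-\zeta_2$\\
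\hline
\end{tabular}
\end{table}

\subsection{Relation to the known vacuum symmetries}
\label{sec:known}

The symmetries of ref.~\cite{DP} are generated by the 1-2 exchange and by the sign reversal of any one of the six $c_{ij}$, $s_{ij}$. Each reversal, except that of $c_{13}$, is accompanied by $\delta\to\delta+\pi$. They form the subgroup $\mathcal G_3\subset\mathcal G$ of order 128 in which the third state stays in its place.

The other 256 elements cannot be found by shifting or reflecting the angles. If the old $\nu_1$ becomes the third state, then $\tan^2\theta_{12}'=(c_{13}s_{12}/s_{13})^{\pm2}$, which has no limit as $(\theta_{12},\theta_{13})\to(0,0)$. If the old $\nu_2$ does, the same happens at $(\pi/2,0)$. Hence $\mathcal G_3$ consists of precisely those elements that extend continuously to all values of the angles.

\section{Looking for further symmetries of the oscillation probability}
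\label{sec:complete}

Can a probability have a symmetry that the Hamiltonian lacks? In vacuum it can. There $P(\nu_\mu\to\nu_e)$ depends on $U$ only through one unitarity triangle, that is, through three of the four mixing parameters. We now show that matter removes this freedom.

We fix a generic $p$, a uniform potential $V\neq0$, a baseline $L>0$ and one channel $\nu_\beta\to\nu_\alpha$. Suppose that another parameter set $p'$ with a uniform potential $V'$ gives the same probability at this baseline for all $E$ in some open interval. Nothing else is assumed about $p'$ or $V'$. We put
\begin{equation}
z=\frac{L}{2E},\qquad v=VL,\qquad a=\frac vz,\qquad HL=zM+v\Pi_e ,
\end{equation}
and we shrink the interval of $z$ whenever it is convenient.

\subsection{The probability in terms of algebraic functions}
\label{sec:algebraic}

We use the polynomial form of the exact solution~\cite{KTY}, written with the adjugate matrix as in ref.~\cite{Abdullahi}. Define $\chi_0(\lambda)=\prod_i(\lambda-m_i^2)$ and
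\begin{equation}
N_\alpha(\lambda)=[\mathrm{adj}(\lambda-M)]_{\alpha e}=\sum_iU_{\alpha i}U_{ei}^*\prod_{j\neq i}(\lambda-m_j^2).
\label{N}
\end{equation}
The polynomial $N_e$ is real and quadratic. By unitarity $N_\mu$ and $N_\tau$ have degree at most one. All three are nonzero, because
\begin{equation}
N_\alpha(m_i^2)=U_{\alpha i}U_{ei}^*\prod_{j\neq i}(m_i^2-m_j^2).
\label{Nvalue}
\end{equation}
These cofactors do not contain the $ee$ element, so they are unchanged when $M$ is replaced by $M+a\Pi_e$. The characteristic polynomial in matter is
\begin{equation}
\chi(\lambda)=\det(\lambda-M-a\Pi_e)=\chi_0(\lambda)-aN_e(\lambda).
\label{chi}
\end{equation}
Equation~\eqref{Nvalue} shows that $\chi_0$ and $N_e$ have no common root. This has two consequences.
\begin{itemize}
\item[(a)] $\chi$ is irreducible over the field $\mathbb C(z)$ of rational functions. Indeed, it is linear in $a$ with coprime coefficients, hence irreducible in $\mathbb C[a,\lambda]$. Gauss's lemma and $\mathbb C(a)=\mathbb C(z)$ give the claim.
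\item[(b)] $N_e$ does not vanish at a root of $\chi$. The adjugate of a Hermitian matrix vanishes at a multiple eigenvalue, so the roots are simple for real $a$.
\end{itemize}
Only three facts were used in (a) and (b): $v\neq0$, the masses are distinct, and $U_{ei}\neq0$. Conversely, irreducibility of $\chi$ implies all three. If $v=0$, the roots are constant. If either of the other two fails, $M$ has an eigenvector orthogonal to $\nu_e$, and its eigenvalue is a constant root of $\chi$.

In this section we order the roots as $\lambda_1<\lambda_2<\lambda_3$. They are algebraic functions of $z$, analytic for $z>0$, and nonconstant by (a). The projector on the $i$-th eigenvector is $\Pi_i=\mathrm{adj}(\lambda_i-M-a\Pi_e)/\partial_\lambda\chi(\lambda_i)$. Since it has rank one,
\begin{equation}
(\Pi_i)_{\alpha\beta}=\frac{(\Pi_i)_{\alpha e}(\Pi_i)_{\beta e}^*}{(\Pi_i)_{ee}}=\frac{Q(\lambda_i)}{d_i},\qquad
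Q\equiv N_\alpha\bar N_\beta,\qquad d_i\equiv N_e(\lambda_i)\,\partial_\lambda\chi(\lambda_i),
\end{equation}
where the bar conjugates the coefficients of a polynomial. From $S=\sum_i\Pi_ie^{-iz\lambda_i}$ we obtain
\begin{equation}
P(\nu_\beta\to\nu_\alpha)=\sum_{i,j}C_{ij}\,e^{-ig_{ij}},\qquad
g_{ij}=z(\lambda_i-\lambda_j),\qquad
C_{ij}=\frac{Q(\lambda_i)\bar Q(\lambda_j)}{d_id_j}.
\label{P}
\end{equation}
No $C_{ij}$ vanishes identically, since $Q\neq0$ and the $\lambda_i$ are nonconstant.

We do not yet know that (a) and (b) hold for the primed system. However, on a subinterval its distinct eigenvalues and their projectors are analytic and algebraic in $z$. Hence $P'=\sum C'_{kl}e^{-ig'_{kl}}$, with algebraic $C'_{kl}$ and $g'_{kl}=z(\lambda'_k-\lambda'_l)$.

To compare $P$ with $P'$ we use a classical fact, proved in appendix~\ref{sec:lemma}: \emph{exponentials of algebraic functions, no two of which differ by a constant, are linearly independent over the algebraic functions.}

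\subsection{The first condition: the eigenvalues}
\label{sec:first}

The $\lambda_i$ and $\lambda'_k$ generate a finite Galois extension of $\mathbb C(z)$. Let $\langle\,\cdot\,\rangle$ denote the average over its Galois group. It is linear over $\mathbb C(z)$ and leaves constants unchanged. By (a) the group permutes the $\lambda_i$ transitively, so
\begin{equation}
\langle g_{ij}\rangle=0 .
\label{average}
\end{equation}

We first show that no two of the seven exponents $0$ and $g_{ij}$ ($i\neq j$) differ by a constant. By eq.~\eqref{average} such a constant would be zero. With our ordering, the only possible coincidence is $g_{21}=g_{32}$, together with its negative. It would give $\lambda_2=a/3$, a rational root, contrary to (a).

Now collect in $P-P'=0$ the terms whose exponents differ by constants. The class of $g_{ij}$ ($i\neq j$) contains exactly one term of $P$, and its coefficient is nonzero. By linear independence it must also contain a term of $P'$:
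\begin{equation}
g_{ij}=g'_{kl}+\text{constant}\qquad\text{for some }k,l.
\label{match}
\end{equation}
As $\sum_i\lambda_i=a$, it follows that each $\lambda_i$ lies in the field generated by the $\lambda'_k$. That field therefore has degree at least three over $\mathbb C(z)$. The splitting field of a reducible cubic has degree at most two, so $\chi'$ is irreducible. Consequently (a), (b) and eqs.~\eqref{P} and~\eqref{average} hold for the primed system too. Averaging eq.~\eqref{match} shows that the constant vanishes, and the six $g_{ij}$ coincide with the six $g'_{kl}$.

The largest members of the two sets agree, $g'_{31}=g_{31}$. The pair $(g'_{21},g'_{32})$ is then either $(g_{21},g_{32})$ or $(g_{32},g_{21})$. In the second case we apply the CPT transformation~\eqref{CPT} to the primed system. It preserves $P'$ and reverses the order of the eigenvalues, which brings us to the first case. Then $g'_{ij}=g_{ij}$ for all $i,j$, and the traceless matrices
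\begin{equation}
zM+v\left(\Pi_e-\tfrac13\right)\qquad\text{and}\qquad zM'+v'\left(\Pi_e-\tfrac13\right)
\end{equation}
have the same characteristic polynomial on an interval, and so for all $z$. At $z=0$ their determinants are $2v^3/27$ and $2v'^3/27$. Hence $v'=v$ and $\chi'=\chi$, and eq.~\eqref{chi} gives the first condition,
\begin{equation}
V'=V,\qquad \chi_0'=\chi_0,\qquad N_e'=N_e .
\label{first}
\end{equation}
If CPT had to be applied, the original primed potential was $-V$.

We relabel the primed mass eigenstates so that $m_i'^2=m_i^2$, and rephase the columns of both mixing matrices so that their electron rows are positive. Neither step changes $M$ or $M'$. By eqs.~\eqref{Nvalue} and~\eqref{first}, the two electron rows are then equal.

\subsection{The second condition: the muon and tau rows}
\label{sec:second}

We now have $\lambda_i'=\lambda_i$ and $d_i'=d_i$, and linear independence gives $C'_{ij}=C_{ij}$ for $i\neq j$. Choose an energy at which the three $Q(\lambda_i)$ are nonzero, and put $r_i=Q'(\lambda_i)/Q(\lambda_i)$. Then
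\begin{equation}
r_ir_j^*=1\qquad(i\neq j).
\end{equation}
From $r_1r_3^*=r_2r_3^*$ and its permutations we see that the $r_i$ have a common value $r$, with $|r|=1$.

Thus $Q'-rQ$ vanishes at three distinct points. If neither $\alpha$ nor $\beta$ is $e$, its degree is at most two. If exactly one of them is $e$, it equals $N_e$ times a polynomial of degree at most one, and $N_e(\lambda_i)\neq0$. In both cases it vanishes identically, which is the second condition,
\begin{equation}
N'_\alpha\bar N'_\beta=r\,N_\alpha\bar N_\beta .
\label{second}
\end{equation}

By eqs.~\eqref{N} and~\eqref{Nvalue}, with our choice of phases, the $\alpha$ row of $U$ is mapped to $N_\alpha$ by an injective linear map. This map is the same for $U$ and $U'$, and it commutes with complex conjugation. So if $N'_\alpha\propto N_\gamma$, the $\alpha$ row of $U'$ equals the $\gamma$ row of $U$ up to a phase. If $N'_\alpha\propto\bar N_\gamma$, it equals the conjugate of that row up to a phase. In each case the remaining row follows from unitarity. We also note that a nonzero product of two polynomials of degree at most one determines its factors up to order and normalization. We can now go through the channels.

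\medskip\noindent
\textbf{Case of $\nu_e\leftrightarrow\nu_\mu$ and $\nu_e\leftrightarrow\nu_\tau$.}
Cancelling $N_e$ in eq.~\eqref{second} gives $N'_\mu\propto N_\mu$ in the former channels and $N'_\tau\propto N_\tau$ in the latter. Hence $M'=FMF^\dagger$.

\medskip\noindent
\textbf{Case of $\nu_\mu\to\nu_\mu$ and $\nu_\tau\to\nu_\tau$.}
Here $N'_\alpha\propto N_\alpha$ or $N'_\alpha\propto\bar N_\alpha$, so $M'=FMF^\dagger$ or $M'=FM^*F^\dagger$. The second solution is a symmetry, because $M\to M^*$ sends $S$ to $S^T$ in uniform matter. It is realized by $\delta\to-\delta$, or $\zeta\to\zeta^*$.

\medskip\noindent
\textbf{Case of $\nu_\mu\leftrightarrow\nu_\tau$.}
Here $N'_\mu\propto N_\mu$ or $N'_\mu\propto\bar N_\tau$, so $M'=FMF^\dagger$ or $M'=FXM^*XF^\dagger$, where $X$ exchanges $\mu$ and $\tau$. The second solution is a symmetry, because $M\to XM^*X$ sends $S$ to $XS^TX$, which has the same $\mu\tau$ and $\tau\mu$ elements as $S$. From the rows of $W$, it is realized by $\theta_{23}\to\frac\pi2-\theta_{23}$, $\delta\to\pi-\delta$, or $\zeta\to-1/\zeta$.

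\medskip\noindent
\textbf{Case of $\nu_e\to\nu_e$.}
The probability~\eqref{P} depends only on $\chi_0$ and $N_e$, so there is no condition beyond eq.~\eqref{first}.

\subsection{The whole structure of the exact symmetry}

Combining these cases with Result 1, we arrive at the main result.

\medskip\noindent
\textbf{Result 2.} \emph{Let $p$ be generic, $V\neq0$ uniform and $L>0$. A pair $(p',V')$ reproduces the probability in a given channel, at this baseline and on an open interval of energy, if and only if one of the following holds: $V'=V$ and $p'$ is one of the sets in table~\ref{tab:channels}, or $(p',V')$ is the CPT image of such a pair. In particular, at fixed $V$ the symmetries of $P(\nu_\mu\to\nu_e)$ are exactly the 384 elements of $\mathcal G$.}

\begin{table}[h]
\centering
\caption{All parameter sets that give the same energy spectrum at fixed $L$ and $V\neq0$. The number 768 reduces to 384 if $\sin\delta=0$ in the second row, and if $\zeta=\pm i$ in the third.}
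\label{tab:channels}
\vspace{2mm}
\begin{tabular}{c|c|c}
\hline
Channel & Equivalent sets: the images under $\mathcal G$ of & Number\\
\hline\hline
$\nu_e\leftrightarrow\nu_\mu$, $\nu_e\leftrightarrow\nu_\tau$ & $p$ & 384\\
$\nu_\mu\to\nu_\mu$, $\nu_\tau\to\nu_\tau$ & $p$, and $p$ with $\delta\to-\delta$ & 768\\
$\nu_\mu\leftrightarrow\nu_\tau$ & $p$, and $p$ with $\theta_{23}\to\frac\pi2-\theta_{23}$, $\delta\to\pi-\delta$ & 768\\
\hline
$\nu_e\to\nu_e$ & \multicolumn{2}{c}{all sets with the same three pairs $(m_i^2,|U_{ei}|)$, in any order}\\
\hline
\end{tabular}
\end{table}

The extra invariances in the last three rows follow from known relations among the channels, see e.g.\ ref.~\cite{Akhmedov}. What is new is that the table is exhaustive.

A transformation that preserves the probabilities for every density profile must preserve $P(\nu_\mu\to\nu_e)$ in uniform matter. Hence $\mathcal G$ is also the complete group of such transformations. Moreover, no branch of the eightfold degeneracy~\cite{Barger} can be exact over an energy interval in uniform matter.

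\section{Symmetries with the matter-dressed variables: analysis and result}
\label{sec:matter}

In the exact solution~\cite{ZS}, $2EH$ is written in the vacuum form with matter-dressed parameters, up to a flavor rephasing. By (b) and eq.~\eqref{chi}, these parameters are generic except at no more than two values of $a$, where $N_\mu$ or $N_\tau$ vanishes at an eigenvalue. Result 1 then applies to the vacuum and the matter parameters separately. There are exactly $384^2=9\times2^{14}$ equivalent descriptions, nine times the number in ref.~\cite{DP}.

A perturbation theory has less symmetry, because it also specifies a decomposition $H=H_0+H_1$.

\subsection{The two perturbation theories}

We define
\begin{equation}
\begin{aligned}
\bar m^2&=c_{12}^2m_1^2+s_{12}^2m_2^2, &\qquad \lambda_0&=s_{12}^2m_1^2+c_{12}^2m_2^2,\\
\Delta&=m_3^2-\bar m^2, &\qquad k&=c_{12}s_{12}\Delta m^2_{21}.
\end{aligned}
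\end{equation}
Here $\Delta$ is the $\Delta m^2_{\rm ren}$ of ref.~\cite{MP}. We assume $\Delta\neq0$, as both theories do. By eq.~\eqref{WO},
\begin{equation}
W^\dagger(2EH)W=
\begin{bmatrix}
a+\bar m^2+\Delta s_{13}^2 & kc_{13} & \Delta c_{13}s_{13}\\
kc_{13} & \lambda_0 & -ks_{13}\\
\Delta c_{13}s_{13} & -ks_{13} & \bar m^2+\Delta c_{13}^2
\end{bmatrix}.
\label{Hhat}
\end{equation}
The rotation $R_{13}(\phi)$ diagonalizes the 1-3 block if
\begin{equation}
\Lambda\cos2\phi=\Delta\cos2\theta_{13}-a,\qquad
\Lambda\sin2\phi=\Delta\sin2\theta_{13},\qquad
\Lambda^2=a^2-2a\Delta\cos2\theta_{13}+\Delta^2 .
\label{phi}
\end{equation}
Each sign of $\Lambda$ gives two values of $\phi$ modulo $2\pi$. The rotated matrix is
\begin{equation}
\begin{bmatrix}
\lambda_- & k\cos(\phi-\theta_{13}) & 0\\
k\cos(\phi-\theta_{13}) & \lambda_0 & k\sin(\phi-\theta_{13})\\
0 & k\sin(\phi-\theta_{13}) & \lambda_+
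\end{bmatrix},\qquad
\lambda_\pm=\bar m^2+\frac{\Delta+a\pm\Lambda}{2}.
\label{Hrot}
\end{equation}

In the helio-perturbation theory~\cite{MP}, $2EH_1$ consists of all the off-diagonal elements of eq.~\eqref{Hrot}. In the DMP theory~\cite{DMP} it consists of the 2-3 and 3-2 elements only, and $\Lambda$ has the sign of $\Delta$, so that $H_1$ vanishes in vacuum. A further rotation $R_{12}(\psi)$ then diagonalizes $2EH_0$, with eigenvalues $\lambda_1$, $\lambda_2$ and $\lambda_3=\lambda_+$. Since $\sin2(\phi-\theta_{13})=a\sin2\theta_{13}/\Lambda$, no off-diagonal element displayed with a factor $k$ in eq.~\eqref{Hrot} vanishes for $a\neq0$. There are thus four values of $\psi$, and $c_\psi s_\psi\neq0$.

By a \emph{symmetry of a perturbation theory} we mean a new set of vacuum and matter variables, obeying the same defining equations with $V'=V\neq0$, that gives the same probabilities at each order in $H_1$. We require this in all channels, for all $L$, and for $E$ in an interval on which the matter variables are continuous. The vacuum parameters do not depend on $E$.

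The expansion of $S$ in $H_1$ converges, so such a symmetry preserves the exact probabilities. By Result 2, $p'$ is then one of the 384 images of $p$. It remains to see which of them preserve the separate orders.

\subsection{Symmetry in the helio-perturbation theory}
\label{sec:helio}

At zeroth order,
\begin{equation}
P^{(0)}(\nu_e\to\nu_e)=1-\frac{\Delta^2\sin^22\theta_{13}}{\Lambda^2}\,\sin^2\frac{\Lambda L}{4E}.
\end{equation}
Its invariance requires $\Lambda'^2=\Lambda^2$ as polynomials in $a$. Suppose that the third state of $p'$ is the old $\nu_j$, so that $s_{13}'^2=n_j^2$. Then
\begin{equation}
\Delta'^2=\Delta^2,\qquad \Delta'(1-2n_j^2)=\Delta(1-2n_3^2).
\end{equation}
From eq.~\eqref{Hhat} and $M'_{ee}=M_{ee}$ we also have
\begin{equation}
m_3^2=M_{ee}+\Delta(1-n_3^2),\qquad m_j^2=M_{ee}+\Delta'(1-n_j^2).
\end{equation}
Assume $j\neq3$. If $\Delta'=\Delta$, then $n_j^2=n_3^2$ and $m_j^2=m_3^2$. If $\Delta'=-\Delta$, then $n_j^2+n_3^2=1$, and the remaining component of $\mathbf n$ vanishes. Both contradict genericity. Therefore $j=3$, and the vacuum transformation belongs to $\mathcal G_3$.

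For each of its 128 elements, eq.~\eqref{phi} has four solutions $\phi'$. This leaves at most $128\times4=512$ symmetries. Half of them have $\Lambda'=-\Lambda$ and exchange $\lambda_-$ with $\lambda_+$.

\subsection{Absence of the 1-3 exchange symmetry in DMP}
\label{sec:DMP}

The natural candidate for a 1-3 exchange in the DMP theory is $\Lambda'=-\Lambda$. We therefore allow either sign of $\Lambda'$. For the moment we place no restriction on $p'$, and we use only the zeroth order.

At fixed $E$ and small $L$, we have $1-P^{(0)}(\nu_e\to\nu_e)=z^2\Gamma+O(z^4)$, where $\Gamma=\sum_{\beta\neq e}|(2EH_0)_{e\beta}|^2$. In the basis of eq.~\eqref{Hhat}, the 1-3 element of $2EH_0$ is $\Delta c_{13}s_{13}$. By eq.~\eqref{phi}, the 1-2 element is
\begin{equation}
k\cos\phi\cos(\phi-\theta_{13})=\frac k2\left[c_{13}+\cos(2\phi-\theta_{13})\right]=\frac{kc_{13}}2\left(1+\frac{\Delta-a}{\Lambda}\right).
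\end{equation}
Hence
\begin{equation}
\Gamma(a)=\Delta^2c_{13}^2s_{13}^2+\frac{k^2c_{13}^2}{4}\left(1+\frac{\Delta-a}{\Lambda}\right)^2 .
\end{equation}
This function has branch points at the two nonreal zeros $a=\Delta e^{\pm2i\theta_{13}}$ of $\Lambda^2$, whereas $\Gamma'$ can branch only at the zeros of $\Lambda'^2$. So $\Gamma'=\Gamma$ implies $\Lambda'=\pm\Lambda$. Equating the parts odd in $\Lambda$, we get
\begin{equation}
k'^2c_{13}'^2\,\frac{\Delta'-a}{\Lambda'}=k^2c_{13}^2\,\frac{\Delta-a}{\Lambda}.
\end{equation}
Multiply by $\Lambda$ and compare the coefficients of $a$. Since $k^2c_{13}^2>0$, we must have $\Lambda'=+\Lambda$, and then $\Delta'=\Delta$.

It follows from eq.~\eqref{Hrot} that $\lambda_3'-\lambda_3$ is independent of $a$. The differences $\lambda_1-\lambda_3$ and $\lambda_2-\lambda_3$ are not. They are analytic on the real axis, and as $a/\Delta\to+\infty$ the eigenvalue $\lambda_3$ grows like $a$ while the other two stay bounded. Therefore $\lambda_3$ cannot be exchanged with $\lambda_1$ or $\lambda_2$, even at zeroth order.

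For a symmetry of all orders, $\Lambda'^2=\Lambda^2$ implies as in section~\ref{sec:helio} that the vacuum transformation belongs to $\mathcal G_3$. With two values of $\phi'$ and four of $\psi'$, this leaves at most $128\times2\times4=1024$ symmetries. Half of them exchange $\lambda_1$ with $\lambda_2$.

\section{Hamiltonian view of the perturbative symmetries}
\label{sec:hamiltonian}

We now show that all the remaining candidates are symmetries. Let $\Pi_0$ project on the second column of $W$. This is the unique direction orthogonal both to $\nu_e$ and to the third column of $U$. Let $\Pi_+$ project on the eigenvector with eigenvalue $\lambda_+$ of the 1-3 block of eq.~\eqref{Hhat}, written in the flavor basis. The two perturbations are
\begin{equation}
H_1^{\rm helio}=\Pi_0H(1-\Pi_0)+\text{h.c.},\qquad
H_1^{\rm DMP}=\Pi_0H\Pi_++\text{h.c.}
\end{equation}

An element of $\mathcal G_3$ gives $H'=FHF^\dagger$ and, up to a phase, multiplies the third column of $U$ by $F$. Hence $\Pi_0'=F\Pi_0F^\dagger$. It also preserves $\bar m^2$, $\Delta$ and $\Lambda^2$. If $\Lambda'=\Lambda$, we therefore have $\lambda_+'=\lambda_+$ and $\Pi_+'=F\Pi_+F^\dagger$. For every candidate in either theory, it follows that
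\begin{equation}
H_0'=FH_0F^\dagger,\qquad H_1'=FH_1F^\dagger ,
\label{split}
\end{equation}
with $F$ independent of energy and density. The probabilities are thus invariant at each order, for any density profile.

\medskip\noindent
\textbf{Result 3.} \emph{For generic $p$ with $\Delta\neq0$, the helio-perturbation theory has exactly 512 symmetries, of which 256 exchange $\lambda_-$ with $\lambda_+$. The DMP theory has exactly 1024, of which 512 exchange $\lambda_1$ with $\lambda_2$. All of them satisfy eq.~\eqref{split}. The DMP theory has no 1-3 or 2-3 exchange symmetry, even when truncated at zeroth order.}

\medskip
The sixteen symmetries of ref.~\cite{Minakata:13} are those with $\Lambda'=-\Lambda$ whose vacuum parts are the $2^4$ sign reversals of $s_{12}$, $s_{13}$, $c_{13}$ and $s_{23}$. Each comes with two values of $\phi'$, so they account for 32 of the 256. The remaining factor of eight comes from the reversals of $c_{12}$ and $c_{23}$ and from the vacuum 1-2 exchange.\footnote{The transformations in Result 3 are of the types described in ref.~\cite{DP}, and our contribution is to prove that there are no others. The figure $2^{13}$ in that work counts the $\theta_{23}$ and $\delta$ in $H_0$ as variables separate from the vacuum ones. We keep them identified, as in refs.~\cite{Minakata:SF,Minakata:13}.}

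Could the DMP theory acquire a 1-3 exchange if the transformed vacuum parameters were allowed to depend on energy? The zeroth-order formula alone would, since it has the vacuum form and eq.~\eqref{S13} applies to it. But eq.~\eqref{split} would fail. In the eigenbasis of $H_0$, the 1-2, 1-3 and 2-3 elements of $2EH_1$ are
\begin{equation}
0,\qquad -k\sin(\phi-\theta_{13})\,s_\psi,\qquad k\sin(\phi-\theta_{13})\,c_\psi .
\end{equation}
For $a\neq0$ only the first vanishes. At any energy where the three $\lambda_i$ are distinct, eq.~\eqref{split} maps the eigenvectors of $H_0$ to those of $H_0'$ and preserves the moduli of these elements. The 1-2 element of $H_1'$ vanishes by construction, so the third state must stay in its place. In the DMP theory this state is singled out as the only one that the perturbation couples to both of the others.

\section{Concluding remarks}
\label{sec:conclusion}

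We have determined the reparametrization symmetry of three-flavor oscillation in ordinary matter. It is the group $O_h\times Z_2^3$ of order 384, doubled by CPT if the potential may change sign. Two thirds of its elements, including the 1-3 exchange~\eqref{S13}, are nonlinear in the standard angles and are absent from the earlier lists. The spectrum of $\nu_\mu\to\nu_e$ at one baseline already excludes every other transformation.

The vacuum 1-3 exchange is a symmetry of the exact theory but of neither perturbation theory, because both decompositions of $H$ refer to a particular vacuum state $\nu_3$. The exchange found in ref.~\cite{Minakata:13} acts on the matter eigenstates. It is present in the helio-perturbation theory, where $H_0$ does not depend on the sign of $\Lambda$, and absent in the DMP theory, where it does.

Our results have the following limits. Result 2 concerns exact equality and does not say how different two inequivalent spectra are, so approximate degeneracies remain relevant to experiment. We have not classified the accidental symmetries of one particular nonuniform profile, or those of truncated perturbative formulas beyond the statement on DMP in Result 3. Finally, eq.~\eqref{chi} relies on the potential having rank one, and sterile neutrinos or general nonstandard interactions would need a separate analysis.

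\appendix

\section{Linear independence of exponentials of algebraic functions}
\label{sec:lemma}

The following argument goes back to Liouville, see e.g.\ ref.~\cite{Rosenlicht}. Let $f_1,\dots,f_n$ and $A_1,\dots,A_n$ be algebraic functions of $z$, analytic on a real interval, with $f_k-f_l$ nonconstant for $k\neq l$. We show that $\sum_kA_ke^{f_k}=0$ implies $A_k=0$ for all $k$.

Suppose otherwise, and take a relation of this kind with the smallest number $n$ of nonzero terms. Clearly $n\geq2$. Dividing by the first term on a subinterval, we have
\begin{equation}
1+\sum_{k=2}^nB_ke^{h_k}=0,\qquad B_k=\frac{A_k}{A_1},\qquad h_k=f_k-f_1 .
\end{equation}
Differentiation gives a relation with fewer terms, whose coefficients are again algebraic. By minimality they all vanish, and in particular
\begin{equation}
\frac{dB_2}{B_2}=-dh_2 .
\end{equation}
The functions $B_2$ and $h_2$ are meromorphic on a common compact Riemann surface. Being nonconstant, $h_2$ has a pole there, at which $dh_2$ has a pole of order at least two. A logarithmic differential has only simple poles, which is a contradiction.

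\begin{thebibliography}{99}

\bibitem{deGouvea:2000} A.~de Gouv\^ea, A.~Friedland and H.~Murayama, Phys. Lett. B \textbf{490} (2000) 125.

\bibitem{Gluza:2001} J.~Gluza and M.~Zra{\l}ek, \emph{Parameters' domain in three flavour neutrino oscillations}, hep-ph/0106283.

\bibitem{Coloma:2016} P.~Coloma and T.~Schwetz, \emph{Generalized mass ordering degeneracy in neutrino oscillation experiments}, arXiv:1604.05772.

\bibitem{Parke:2018} S.~Parke, \emph{Theoretical aspects of the quantum neutrino}, arXiv:1801.00752.

\bibitem{Minakata:SF} H.~Minakata, \emph{Symmetry Finder: A method for hunting symmetry in neutrino oscillation}, arXiv:2106.11472.

\bibitem{DMP} P.~B.~Denton, H.~Minakata and S.~J.~Parke, \emph{Compact perturbative expressions for neutrino oscillations in matter}, JHEP \textbf{06} (2016) 051.

\bibitem{Minakata:13} H.~Minakata, \emph{Symmetry Finder applied to the 1-3 mass eigenstate exchange symmetry}, arXiv:2107.12086.

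\bibitem{MP} H.~Minakata and S.~J.~Parke, \emph{Simple and compact expressions for neutrino oscillation probabilities in matter}, JHEP \textbf{01} (2016) 180.

\bibitem{DP} P.~B.~Denton and S.~J.~Parke, \emph{Parameter symmetries of neutrino oscillations in vacuum, matter, and approximation schemes}, arXiv:2106.12436.

\bibitem{Minakata:2022a} H.~Minakata, \emph{Symmetry in neutrino oscillation in matter: New picture and the $\nu$SM -- non-unitarity interplay}, arXiv:2210.09453.

\bibitem{Minakata:2022b} H.~Minakata, \emph{Comparative study of the 1-2 exchange symmetries in neutrino frameworks with global and local validities}, arXiv:2212.06320.

\bibitem{Kuo:2018} T.~K.~Kuo and S.~H.~Chiu, \emph{Flavor mixing and the permutation symmetry among generations}, arXiv:1805.05600.

\bibitem{Wang:2026} X.~Wang and S.~Zhou, \emph{Deciphering matter invariants via renormalization group equations for neutrino oscillations}, arXiv:2608.28540.

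\bibitem{Pestes} P.~B.~Denton and R.~Pestes, \emph{The impact of different parameterizations on the interpretation of CP violation in neutrino oscillations}, arXiv:2006.09384.

\bibitem{Wolfenstein} L.~Wolfenstein, Phys. Rev. D \textbf{17} (1978) 2369.

\bibitem{KTY} K.~Kimura, A.~Takamura and H.~Yokomakura, Phys. Rev. D \textbf{66} (2002) 073005.

\bibitem{Abdullahi} A.~M.~Abdullahi and S.~J.~Parke, \emph{Neutrino oscillations in matter using the adjugate of the Hamiltonian}, arXiv:2212.12565.

\bibitem{Akhmedov} E.~K.~Akhmedov, R.~Johansson, M.~Lindner, T.~Ohlsson and T.~Schwetz, \emph{Series expansions for three-flavor neutrino oscillation probabilities in matter}, JHEP \textbf{04} (2004) 078.

\bibitem{Barger} V.~Barger, D.~Marfatia and K.~Whisnant, \emph{Breaking eight-fold degeneracies in neutrino CP violation, mixing, and mass hierarchy}, hep-ph/0112119.

\bibitem{ZS} H.~W.~Zaglauer and K.~H.~Schwarzer, Z. Phys. C \textbf{40} (1988) 273.

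\bibitem{Rosenlicht} M.~Rosenlicht, \emph{Integration in finite terms}, Amer. Math. Monthly \textbf{79} (1972) 963.

\end{thebibliography}

\end{document}
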